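\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\mathfrak p}
\newcommand{\en}{\mathsf e}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}

\title[Cauchy problems from Hamiltonian dynamics]{Fractional and self-similar Cauchy problems as scaling limits of Hamiltonian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The fractional Cauchy problem was proposed as a model of Hamiltonian chaos, and was later extended to general convolution kernels and to self-similar kernels. We derive these equations from smooth deterministic dynamics. For a free particle on a negatively curved surface with horns of infinite area, the rescaled displacement converges to a Brownian motion or a symmetric stable process, time-changed by an independent inverse stable subordinator. This gives Zaslavsky's equation for all orders $0<\alpha<1$ in time and $\frac{\alpha}{1+\alpha}<\beta\le2$ in space. When the horns are modulated on the macroscopic scale, light rays are governed instead by the inverse of an increasing Markov process, which we compute. We then show that, along suitable sequences of modulations, every continuous time change is obtained. Static modulations yield the convolution problem of every unbounded Bernstein function. Self-similar modulations yield its self-similar Cauchy problem, in the sense of Patie and Srapionyan.
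\end{abstract}
\maketitle

\section{Introduction}
The Caputo derivative $\partial_t^\alpha f(t)=\frac1{\Gamma(1-\alpha)}\int_0^t f'(s)(t-s)^{-\alpha}ds$, $0<\alpha<1$, enters the theory of chaotic transport through the Cauchy problem
\begin{equation}\label{eq:frac}
\partial_t^\alpha u=\mathbf Lu,\qquad u(0,\cdot)=f,
\end{equation}
where $\mathbf L$ generates a symmetric $\beta$-stable process $X$, $0<\beta\le2$. Zaslavsky \cite{Z} proposed this equation, on phenomenological grounds, for the density of particles in a chaotic Hamiltonian system. By Baeumer and Meerschaert \cite{BM}, its solution is
\begin{equation}\label{eq:u}
u(t,x)=\E[f(x+X_{\zeta_t})],\qquad \zeta_t=\inf\{s>0;\ \chi_s>t\},
\end{equation}
where the clock $\chi$ is an $\alpha$-stable subordinator independent of $X$.

Other clocks give other equations. A general subordinator leads to the convolution derivatives of Toaldo \cite{T} and Chen \cite{C}, and an increasing Markov process to the operators of Kolokoltsov \cite{K}. Patie and Srapionyan \cite{PS} singled out the clocks which keep the scaling of \eqref{eq:frac}. Let $\phi(u)=bu+u\int_0^1r^{u-1}m(r)dr$ be a Bernstein function with $\phi'(0^+)<\infty$. They take for $\chi$ the $\alpha$-self-similar Markov process issued from $0$ which Lamperti's mapping associates to $\phi$, and obtain the self-similar Cauchy problem
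\begin{equation}\label{eq:ss}
bt^{1-\alpha}\partial_tu(t,\cdot)+\int_0^t\partial_su(s,\cdot)\,s^{-\alpha}m(s/t)\,ds=\mathbf Lu(t,\cdot).
\end{equation}
In these works the random clock is part of the data. The original motivation leaves two questions.
\begin{enumerate}
\item Is \eqref{eq:frac}, with prescribed orders in time and space, the scaling limit of a smooth Hamiltonian system in which only the initial condition is random?
\item Which generalized problems, and in particular which problems \eqref{eq:ss}, have such an origin?
\end{enumerate}

Theorem \ref{thm} answers both. For the first, the system is the geodesic flow of a fixed surface. A horn whose radius at distance $r$ is proportional to $r^{-\alpha}$ produces the derivative of order $\alpha$, and windings around thinner ends produce the order $\beta$. We obtain every $\beta>\frac\alpha{1+\alpha}$, which covers the whole range $\beta\ge\alpha$ of at most ballistic transport. The horns have infinite area, and this cannot be avoided at the level of processes: a displacement started from a finite invariant measure has stationary increments, while $X_\zeta$ does not.

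For the second question we modulate the radius of the horns and follow the rays of geometric optics. The limiting clock is a Markov process whose jumps are the return times of a one-dimensional relativistic particle. By solving an inverse problem for these return times we reach \eqref{eq:ss} for every unbounded $\phi$, using only self-similar modulations. In fact we reach every continuous time change. These last limits are taken along sequences of systems, as is the Boltzmann--Grad limit.

Derivations of \eqref{eq:frac} usually start from random walks \cite{MS}, or from a Hamiltonian flow perturbed by noise \cite{HIKNP}. Among deterministic results, Phalempin \cite{P} obtained Brownian motion run by a Brownian local time from the periodic Lorentz gas. Bruin \cite{Br} introduced billiards with the horns used here and computed the tails of the sojourn times. Guivarc'h and Le Jan \cite{GL} and Enriquez and Le Jan \cite{EL} found Cauchy laws for windings around hyperbolic cusps. The closest work is that of Lenci, P\`ene and Zhang \cite{LPZ}. For billiard flows with infinite cusps, they prove that integrals of centred, compactly supported observables converge to a Brownian motion time-changed by an inverse stable subordinator. The unmodulated case $\beta=2$ of our theorem is the smooth counterpart of that result. We know of no earlier Hamiltonian derivation of \eqref{eq:frac} with $\beta<2$, or of the problems with non-stable clocks. Our proofs borrow Hopf's argument for the regularity of horocycles \cite{H}, the continued fraction coding of Series \cite{S}, and the idea of restarting from short wave fronts \cite{CD}.

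Section \ref{sec:flow} studies the geodesic flow. Section \ref{sec:clock} introduces the modulations and solves the inverse problem. Section \ref{sec:limit} contains the main theorem, and Section \ref{sec:ex} gives examples. Throughout, $C<\infty$ and $\theta\in(0,1)$ are constants that may change from line to line.

\section{Geodesic flows on surfaces with horns}\label{sec:flow}
Fix $\alpha\in(0,1)$. Let $M$ be a closed, connected, oriented surface with finitely many points removed, $\tM$ its universal cover, and $\Gamma$ the deck group.

\begin{assumption}\label{as:g}
$M$ carries a smooth metric $g$ whose curvature $K\le0$ has at most finitely many zeros. The $j$-th puncture has a neighbourhood $M_j=\R/\Z\times[y_j,\infty)$ on which
\[g=\lambda_j^2y^{-2\beta_j}(dx^2+dy^2),\qquad \tfrac{\alpha}{1+\alpha}\le\beta_j<2 .\]
At least one end has $\beta_j=\frac\alpha{1+\alpha}$. Such ends are called horns.
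\end{assumption}
In terms of an arclength $r$ along the meridians, a horn has metric $dr^2+A_j^2r^{-2\alpha}dx^2$. We write $A=\sum A_j$, the sum being over the horns.

\begin{assumption}\label{as:q}
The position is a continuous map $q:\tM\to\R^d$ such that $q\circ\mathsf g-q$ is constant for each $\mathsf g\in\Gamma$, and these constants span $\R^d$. On each lift of $M_j$ the function $q-v_jx$ is bounded, for some $v_j\in\R^d$, and $v_j=0$ for the horns.
\end{assumption}
Put $\beta=\min\{\beta_j;\ v_j\ne0\}$, and $\beta=2$ if all the $v_j$ vanish.

In $M_j$, a unit speed geodesic making the angle $\psi$ with $\partial_y$ conserves the Clairaut constant $c=\lambda_jy^{-\beta_j}\sin\psi$. If $c=0$ it is radial, and it reaches the puncture in finite time when $\beta_j>1$. Such geodesics form a null set. If $c\neq0$ it climbs to the height $(\lambda_j/|c|)^{1/\beta_j}$ and returns. Integrating $dx=\tan\psi\,dy$ and $dt=dr/\cos\psi$ gives the winding and the duration of this excursion:
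\begin{equation}\label{eq:exc}
|\Delta x|=B_j(\lambda_j/|c|)^{1/\beta_j}+O(1),\qquad \Delta t=b_\alpha(A_j/|c|)^{1/\alpha}+O(1)\ \text{ in a horn}.
\end{equation}
Here $B_j=2\int_0^1u^{\beta_j}(1-u^{2\beta_j})^{-1/2}du$ and $b_\alpha=2\int_0^1(1-u^{2\alpha})^{-1/2}du$. In the other ends $\Delta t=O(|c|^{-1/\alpha'})$ for some $\alpha'\in(\alpha,1)$.

When $g$ is complete, $\tM$ is a Hadamard surface and two facts are standard. First, any two points are joined by a unique geodesic, which is minimizing and depends smoothly on them. Second, $M$ has a geodesic triangulation with vertices at the punctures, obtained by replacing each edge of a topological one by the common perpendicular of the two lifted ends that it joins. Both facts persist when some $\beta_j>1$. Indeed, above a height $\bar y$, replace $\lambda_jy^{-\beta_j}$ by a decreasing log-convex factor with divergent integral. The new metric is complete, with $K\le0$. Along its geodesics $|d\psi/dx|\le2\beta_j/\bar y$ above $\bar y/2$, so an excursion reaching $\bar y$ crosses at least $\bar y/C$ edges. An edge crosses no edge, and a segment crosses only the edges separating its endpoints. Hence, for large $\bar y$, the edges and any given segment are geodesics of $g$.

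We call the lifts of the $M_j$ horoballs, and the complement of their interiors the core. Horoballs are convex. After increasing the $y_j$, they are disjoint and each meets only the edges ending at its own vertex. We identify the lifted triangulation with the Farey tessellation. Then $\Gamma$ is a subgroup of finite index of $PSL_2(\Z)$, and the vertices are the rational points of $\partial=\R\cup\{\infty\}$.

A geodesic arc that avoids the horoball at $\p$ crosses a bounded number of edges ending at $\p$. Indeed, the arc and two such edges bound a triangle of total curvature at least $-\pi$, which contains the part of the horoball between these edges. So each half of a geodesic $\gamma$ either ends radially at a vertex, or crosses nested edges shrinking to an irrational point. This defines distinct endpoints $\gamma^\pm\in\partial$. Let $\G$ be the space of oriented maximal geodesics of $\tM$. Its tangent vectors are the normal Jacobi fields. It carries the Liouville area $\mu$, which equals $dx\,dc$ on the geodesics entering a horoball.

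An edge $e$ is a \emph{turning edge} of $\gamma$ if $\gamma$ crosses two opposite sides of the quadrilateral formed by the triangles adjacent to $e$. No horoball meets two opposite sides, so $\gamma$ then meets the compact intersection $D(e)$ of this quadrilateral with the core. If $\gamma^\pm$ are irrational, the turning edges form a sequence $(e_n)_{n\in\Z}$. Between $e_n$ and $e_{n+1}$ the geodesic crosses $a_n\ge1$ triangles with a common vertex $\p_n$. We call this its $n$-th step. The \emph{letter} $w_n$ records $a_n$, the $\Gamma$-orbit of $e_n$ with its direction of crossing, and the side on which $\p_n$ lies.

Choose equivariantly a point $o(e)$ on each unoriented edge. Put $o_n=o(e_n)$ and $\kappa_n=q(o_{n+1})-q(o_n)$, which is a function of $w_n$. Let $t_n$ be the first time that $\gamma$ is in $D(e_n)$. Let $\Delta x_n$ and $\Delta t_n$ refer to the excursion into the horoball at $\p_n$, with value $0$ if there is none. Suppose that this horoball covers $M_j$, and that $d_j$ half-edges end in $M_j$. The bound on crossings outside the horoball gives
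\begin{equation}\label{eq:step}
\begin{gathered}
|\Delta x_n|=a_n/d_j+O(1),\qquad t_{n+1}-t_n=\Delta t_n+O(1),\qquad \kappa_n=v_j\Delta x_n+O(1),\\
|q(\gamma(t))-q(o_n)|\le|\kappa_n|+C\quad\text{for } t_n\le t\le t_{n+1}.
\end{gathered}
\end{equation}
Define $c_n>0$ by $B_j(\lambda_j/c_n)^{1/\beta_j}=a_n/d_j$. By \eqref{eq:exc}, the Clairaut constant of the excursion satisfies $|c|\sim c_n$ as $a_n\to\infty$. Note also that $t_n-t_0=\mathrm{dist}(o_0,o_n)+O(1)$, so the letters determine it up to a bounded error.

Let $\mathcal S$ be the set of pairs $(\gamma,e_0)$ modulo $\Gamma$. The shift of the sequence $(e_n)$ preserves $\mu$ on $\mathcal S$. Put $Z=\mu(\mathcal S)$ and $\Prob=\mu/Z$. Let $\Prob_\pm$ be $\Prob$ conditioned on the side of $\p_0$. For $T>0$ set $N=ZT^\alpha$, $E_n^T=A_j/(T^\alpha c_n)$, and
\[
X^T_s=T^{-\alpha/\beta}\sum_{0\le n<Ns}\kappa_n,\qquad S^T_s=\frac{t_{\lceil Ns\rceil}-t_0}T,\qquad \Xi^T=\sum_{n\ge0,\ \p_n\text{ a horn}}\delta_{(n/N,\,E^T_n)} .
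\]
Finally, let $\Xi$ be a Poisson measure with intensity $ds\,\nu(dE)$, where $\nu(dE)=2AE^{-2}dE$ on $(0,\infty)$. Put $S_s=\int_{[0,s]\times(0,\infty)} b_\alpha E^{1/\alpha}\,d\Xi$.

\begin{proposition}\label{prop:flow}
\begin{enumerate}[(i)]
\item The map $\gamma\mapsto(\gamma^-,\gamma^+)$ is a homeomorphism from $\G$ onto the set of pairs of distinct points of $\partial$. In suitable coordinates $\xi,\eta$ on the two factors it is a $C^1$ diffeomorphism, and $\mu=\Lambda(\xi,\eta)d\xi d\eta$ with $\Lambda$ continuous and positive.
\item $Z<\infty$. For $n\ge0$, $F\in\sigma(w_i;\,i<l)$ and $F'\in\sigma(w_i;\,i\ge l+n)$,
\[|\Prob_\pm(F\cap F')-\Prob_\pm(F)\Prob_\pm(F')|\le C\theta^n\,\Prob_\pm(F)\Prob_\pm(F').\]
\item Under any probability that is absolutely continuous with respect to $\Prob$, the triple $(X^T,S^T,\Xi^T)$ converges in law to $(X,S,\Xi)$, for the product of the two Skorokhod topologies and the vague topology. Here $X$ is a L\'evy process independent of $\Xi$, with $\E[e^{ik\cdot X_s}]=e^{-s\Psi(k)}$ and
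\[\Psi(k)=\tfrac12k\cdot\Sigma k\ \text{ if }\beta=2,\qquad \Psi(k)=C_\beta\sum_{j:\,\beta_j=\beta}\lambda_j|k\cdot v_j|^\beta\ \text{ if }\beta<2 .\]
The matrix $\Sigma$ is positive definite, and $C_\beta>0$ depends only on $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Growth of Jacobi fields.} Let $\rho>0$ be smooth on $M$ and equal to $\lambda_jy^{1-\beta_j}$ on $M_j$. The metric $g_0=\rho^{-2}g$ is complete. The functions $|\nabla\rho|$, $\rho^2|K|$ and $\rho^3|\nabla K|$ are bounded, and $\rho^2K=-\beta_j$ on $M_j$. Along a geodesic let $ds=dt/\rho$, and write a dot for $d/dt$ and a prime for $d/ds$. Suppose that $\ddot J+KJ=0$, $J>0$ and $\dot J\ge0$ for $s>s_0$. We claim that, for $s_0+1\le s_1\le s_2$,
\begin{equation}\label{eq:growth}
C^{-1}\le(\rho\dot J/J)(s_1)\le C,\qquad (J/\rho)(s_1)\le C\theta^{s_2-s_1}(J/\rho)(s_2).
\end{equation}
The function $U=\rho\dot J/J\ge0$ solves $U'=\dot\rho U-U^2+\rho^2|K|$. Thus $U'\le C-U^2/2$, which bounds $U$ after time $\frac12$. Then $U'\ge-CU+\rho^2|K|$. By compactness, the integral of $\rho^2|K|$ over an $s$-interval of length $\frac12$ is bounded below, which gives the lower bound on $U$.

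Next let $\bar U=(\log(J/\rho))'=U-\dot\rho$. In $M_j$ we have $\dot\rho=(1-\beta_j)\cos\psi$ and $\psi'=\beta_j\sin\psi$, so
\[\bar U'=-U\bar U+\beta_j+\beta_j(1-\beta_j)\sin^2\psi\ge-U\bar U+\beta_j\min(1,2-\beta_j).\]
Hence $\bar U\ge C^{-1}$ after a bounded time in an end. On an interval of length $l$ spent in one end, we get $\int\bar U\ge l/C-C$. The same bound holds if both endpoints of the interval are in the core, since then $\int\bar U=\int U+O(1)$. Any interval is a union of at most three intervals of these kinds, and \eqref{eq:growth} follows.

\emph{Step 2. The stable direction is $C^1$.} For $z$ in a compact subset of $T^1\tM$ and $n\ge2$, let $J_n$ be the Jacobi field along the geodesic from $z$ with $J_n(0)=1$ and $\dot J_n=0$ at $s=n$. Put $u_n=\dot J_n/J_n$. By \eqref{eq:growth} in reversed time, $|u_n(0)|\le C$ and $J_n/\rho\le C\theta^s$ on $[0,n]$. Let $J$ be any solution with $J(0)=1$ which is positive and non-increasing up to $s=n+1$. Evaluating the Wronskian at $s=n$ gives $|\dot J(0)-u_n(0)|\le C\theta^n$. So $J_n$ converges to the unique positive decreasing solution $J^+$ with $J^+(0)=1$.

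Let $I$ be the solution with $I(0)=\dot I(0)=1$. Its Wronskian with $J_n$ is bounded, so \eqref{eq:growth} gives $IJ_n\le C\rho$. A normal variation of $z$ of unit size has a Jacobi field $Y$ with $|Y|\le CI$. Let $\bar t$ be the time at which $s=n$, and let $\nabla_\perp$ be the normal derivative. Differentiating $\dot u_n+u_n^2+K=0$ and $u_n(\bar t)=0$ along the variation, we get
\[\delta u_n(0)=\int_0^{\bar t}J_n^2\,Y\,\nabla_\perp K\,dt+(J_n^2K)(\bar t)\,\delta\bar t,\qquad \delta\bar t=\rho(\bar t)\int_0^{\bar t}\frac{Y\nabla_\perp\rho}{\rho^2}\,dt=O(I(\bar t)).\]
With respect to $ds$, the first integrand is $O(J_n^2I/\rho^2)=O(\theta^s)$. The boundary term is likewise $O(\theta^n)$. Thus the normal derivatives of $u_n(0)$ converge locally uniformly. Along the flow the limit solves the Riccati equation. Hence $\dot J^+(0)$ is a $C^1$ function of $z$. The field $J^+$ and its time reverse therefore span transverse $C^1$ line fields $\ell^\pm$ on $\G$.

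\emph{Step 3. Proof of (i).} Let $o\in\gamma$ lie in a compact set. Take two points of $\gamma$, one on each side of $o$, at $g_0$-distance at least $n$ from $o$. Suppose that $\gamma'$ passes within bounded $g_0$-distance of both, in the same order. We claim that
\begin{equation}\label{eq:close}
\gamma'\text{ has a tangent vector within }C\theta^n\text{ of that of }\gamma\text{ at }o.
\end{equation}
Move the two points to $\gamma'$ along paths of bounded $g_0$-length, and join them by geodesics. The normal variation field $Y$ is a sum of two Jacobi fields, each vanishing at one end and $O(\rho)$ at the other. By \eqref{eq:growth}, $|Y|+|\dot Y|\le C\theta^n$ within unit $g_0$-distance of $o$. Following the orthogonal trajectory of this family from $o$ proves \eqref{eq:close}.

Geodesics with a common irrational endpoint eventually meet the same sets $D(e)$. Geodesics with a common rational endpoint become $g_0$-close in its horoball. So \eqref{eq:close} shows that the endpoint map is injective. It is also continuous. Crossings of edges are stable. A geodesic close to one ending at $\p$ either ends at $\p$ or winds many times around $\p$, and then ends near $\p$.

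The map is proper. Given $\xi\ne\eta$, join two vertices separating them by a curve with radial ends. A geodesic with endpoints near $(\xi,\eta)$ crosses this curve. It does so at a bounded height, for otherwise one of its endpoints would be near one of the two vertices. By invariance of domain and connectedness, the map is a homeomorphism.

Along a radial geodesic the Killing field $\partial_x$ has decreasing length, so it spans $\ell^+$. Hence $\{\gamma^+=\p\}$ is a leaf of $\ell^+$ for each vertex $\p$. On any other leaf $\gamma^+$ is continuous and irrational, hence constant. So $\gamma^+$ and $\gamma^-$ are the projections along two transverse $C^1$ foliations. Taking coordinates on transversals gives (i).

\emph{Step 4. Proof of (ii).} In Farey coordinates, $\mathcal S$ is a finite union of translates of the rectangles $(-1,0)\times(1,\infty)$ and $(-\infty,-1)\times(0,1)$. Their closures avoid the diagonal, so $Z<\infty$. On any subrectangle $\mathcal R$ we claim that
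\begin{equation}\label{eq:cross}
\Big|\log\frac{\Lambda(\xi,\eta)\Lambda(\xi',\eta')}{\Lambda(\xi,\eta')\Lambda(\xi',\eta)}\Big|\le C\,\mathrm{diam}\,\mathcal R,
\end{equation}
the diameter being taken in a smooth metric on $\G$. Write $\partial_\xi=f_+n_+$ and $\partial_\eta=f_-n_-$, with unit $C^1$ fields $n_\pm$. Then $\Lambda=f_+f_-|\mu(n_+,n_-)|$, and the last factor is $C^1$. By the variational equation, $\log f_+$ is Lipschitz in $\eta$ and $\log f_-$ is Lipschitz in $\xi$. This gives \eqref{eq:cross}.

The ratio in \eqref{eq:cross} does not depend on the coordinates on the factors, and it is $\Gamma$-invariant. The geodesics with given turning edges $e_{-n},\dots,e_n$ form a rectangle. A path from $D(e_0)$ to $D(e_{\pm n})$ meets all but a bounded number of the intermediate $D(e_i)$, so its $g_0$-length is at least $n/C-C$. By \eqref{eq:close}, this rectangle has diameter at most $C\theta^n$. Translating by $\Gamma$, the left side of \eqref{eq:cross} is at most $C\theta^n$ on every cylinder of $n$ letters.

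Given $\gamma^+=\eta$, the probability of a preceding word $w$ is $\int_{I_w}\Lambda\,d\xi\big/\int_I\Lambda\,d\xi$. Here $I$ is the first side of the rectangle and $I_w$ is the subinterval coded by $w$. The logarithm of this ratio therefore varies by at most $C\theta^n$ when the first $n$ letters of $\eta$ are fixed. Over two steps, the class of the edge in $\Gamma\backslash PSL_2(\Z)$ is multiplied by $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\a'&1\end{smallmatrix}\right)$, with arbitrary $a,a'\ge1$. These products act transitively on this finite set, and one of them acts trivially. So the shift on pairs of letters is topologically mixing, has finitely many images, and has a H\"older logarithmic Jacobian. Such a Gibbs--Markov shift satisfies the inequality in (ii), see \cite[Section 1]{AD}. For bounded $n$, the inequality follows from the upper and lower bounds on $\Lambda$.

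\emph{Step 5. Proof of (iii).} A density can be approximated in $L^1$ by functions of finitely many letters. By (ii), it is then enough to work under $\Prob_+$. Since $\mu=dx\,dc$, the $\Prob$-probability that $\p_0$ has type $j$, lies on a given side, and has $c_0<\eps$ is asymptotic to $\eps/Z$. Consider the points $(n/N,j,\pm T^\alpha c_n)$, the sign being that of the winding. By (ii), their factorial moments converge to those of independent Poisson measures of intensity $ds\,dc$, one for each end. In particular $\Xi^T\to\Xi$.

By \eqref{eq:exc} and \eqref{eq:step}, the horn steps with $E^T_n\le\eps$ contribute $O(\eps^{1/\alpha-1})+o(1)$ to the mean of $S^T_s$. The steps at other ends, truncated at duration $T$, contribute $O(T^{\alpha-\alpha'})$. Hence $S^T\to S$ jointly with these Poisson measures.

Reversing the geodesics shows that $\kappa_0$ is symmetric under $\Prob$. For a bounded odd function $F$, the variables $F_n=F(\kappa_{2n})+F(\kappa_{2n+1})$ are therefore stationary and centred under $\Prob_+$. By (ii), $|\E_+[F_n\,|\,w_i,\,i<0]|\le C\theta^n\E_+|F_0|$. Summing these conditional expectations gives Gordin's decomposition: $\sum_{i<n}F_i$ is a martingale with stationary ergodic increments, plus a term bounded by $C\E_+|F_0|$.

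Let $\beta<2$. Then $\Prob(|\kappa_0|>x)\le Cx^{-\beta}$. By Doob's inequality, the jumps of $X^T$ smaller than $\eps$ have partial sums whose maximum has second moment $O(\eps^{2-\beta})$. The larger jumps converge to $\pm v_jB_j(\lambda_j/|c|)^{1/\beta}$ at the Poisson points of the ends with $\beta_j=\beta$. These ends are not horns, which gives the independence and the formula for $\Psi$.

Let $\beta=2$. Then $\kappa_0$ is bounded, and the martingale central limit theorem gives a Brownian limit. By (ii), any joint limit of $(X^T,\Xi^T)$ has independent increments. Its Brownian and Poisson components are thus independent, by the L\'evy--It\^o theorem. If $k\cdot\Sigma k=0$, the martingale vanishes in the direction $k$, and $k\cdot(q(o_n)-q(o_0))$ is almost surely bounded by a constant. But the geodesics passing near two given points of the core have positive measure. So $k\cdot q$ is bounded on the core, and Assumption \ref{as:q} forces $k=0$.
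\end{proof}

\section{Modulated horns and inverses of increasing Markov processes}\label{sec:clock}
On the macroscopic scale, the radial motion of a ray in a horn is that of a relativistic particle on a half-line. In this section we determine the clocks that such a particle can generate.

\begin{definition}
\begin{enumerate}[1)]
\item A modulation is a smooth function $h:[0,\infty)^2\to(0,\infty)$ such that $h(t,r)=1$ for $r\le r_0$, for some $r_0>0$. It is static if it does not depend on $t$. It is self-similar if $h(t,r)=h_0(r/(a+t))$ for some $a>0$.
\item Put $V(t,r)=r^\alpha/h(t,r)$ and consider the Hamiltonian $\sqrt{p^2+V(t,r)^2}$. Let $t+\tau(t,E)$ be the time at which the trajectory leaving $r=0$ at time $t$, with energy $E$, returns to $0$. We call $h$ admissible if $\tau$ is finite and, for every $t$, $\partial_E\tau(t,E)\ne0$ for almost every $E$.
\item The clock of an admissible $h$ is the solution of
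\begin{equation}\label{eq:clock}
\chi^h_s=\int_{[0,s]\times(0,\infty)}\tau(\chi^h_{u-},E)\,\Xi(du,dE),
\end{equation}
and $\zeta^h$ is its right-inverse.
\end{enumerate}
\end{definition}
For $E\le r_0^\alpha$ we have $\tau=b_\alpha E^{1/\alpha}$, and the other atoms of $\Xi$ arrive at a finite rate. So \eqref{eq:clock} defines a strictly increasing, unbounded Markov process, and $\zeta^h$ is continuous. Limits of inverse clocks are understood in law, locally uniformly.

\begin{proposition}\label{prop:clock}
Let $\phi$ be a Bernstein function with $\phi(0)=0$ and $\phi(\infty)=\infty$. All modulations below are admissible.
\begin{enumerate}[(i)]
\item If $h$ is static, then $\chi^h$ is a subordinator. The inverse of the subordinator with exponent $\phi$ is a limit of processes $\zeta^h$ with $h$ static.
\item If $h$ is self-similar, then $a+\chi^h$ is an $\alpha$-self-similar Markov process. If $\phi'(0^+)<\infty$, the inverse of the $\alpha$-self-similar process issued from $0$ and associated to $\phi$ is a limit of processes $\zeta^h$ with $h$ self-similar.
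\item Every continuous, non-decreasing, unbounded process $\zeta$ with $\zeta_0=0$ is a limit of processes $\zeta^h$.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:stable}
The modulation $h=1$ is admissible. Its clock is $S$, the stable subordinator with exponent $\mathfrak c\,u^\alpha$, where $\mathfrak c=2Ab_\alpha^\alpha\,\Gamma(1-\alpha)$.
\end{example}

\begin{proof}
\emph{Step 1. Reduction to an autonomous equation.} The trajectories are the extremals of $\int V\sqrt{dt^2-dr^2}$. In the static case put $(s,z)=(t,r)$, $\sigma=0$, $W_\circ=z^\alpha$ and $W=V$. In the self-similar case put
\[a+t=e^s\cosh z,\quad r=e^s\sinh z,\quad \sigma=1+\alpha,\quad W_\circ=(\sinh z)^\alpha,\quad W=W_\circ/h_0(\tanh z).\]
In both cases the action becomes $\int e^{\sigma s}W(z)\sqrt{ds^2-dz^2}$, and the equations of motion are
\begin{equation}\label{eq:ode}
\frac{dz}{ds}=\tanh\omega,\qquad\frac{d\omega}{ds}=-\frac{W'}{W}-\sigma\tanh\omega .
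\end{equation}
The reduced energy $\en=W\cosh\omega$ decreases by $\sigma\sqrt{\en^2-W^2}$ per unit of distance, and the speed is $\sqrt{1-W^2/\en^2}$. Let $R(E)$ be the return time of \eqref{eq:ode} when $\en$ starts from $E$. In the static case $\tau=R$. In the self-similar case
\[a+t+\tau(t,E)=(a+t)\exp R\big(E(a+t)^{-\alpha}\big),\]
so $a+\chi^h$ has generator $t^{-\alpha}\int(F(te^{R(E)})-F(t))\nu(dE)$. This proves the first assertions of (i) and (ii). The exponent of the subordinator, or of the Lamperti subordinator, is
\[\phi_h(u)=\int(1-e^{-uR(E)})\,\nu(dE).\]

We now show that the $\phi_h$ are pointwise dense among the Bernstein functions vanishing at $0$. Exponents with a finite, compactly supported L\'evy measure are dense. Such a measure is the image of $\nu$ under a non-decreasing function $R^*\le\bar R$ which vanishes on some $(0,E_0]$. Since $\nu(E_{\max},\infty)$ is small for large $E_{\max}$, it suffices to approximate $R^*$ on $(0,E_{\max}]$. For $\sigma=0$ this is a version of Abel's problem. For $\sigma>0$ it is nonlinear.

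\emph{Step 2. A staircase solution.} Let $E_i=E_0+i\delta$ be a grid of $[E_0,E_{\max}]$. We build a step function $W$ with successive plateaus of heights $W_0=E_0<W_1<\cdots$ and lengths $l_i\ge0$, ending with a wall. A trajectory crosses a jump if its energy exceeds the next height, and is reflected otherwise. Let $l$ be the total length. After unfolding the round trip, the energy solves
\[\frac{d\en}{dz}=-\sigma\sqrt{(\en^2-W^2)_+}\quad\text{on }[0,2l],\qquad W(2l-z)=W(z).\]
The right side is non-increasing in $\en$, so solutions are unique and ordered. Hence, among the trajectories that enter plateau $i$, the time $R_i(E)\in[0,\infty]$ spent on it is non-increasing in $E$.

We choose the plateaus inductively so that the trajectory $E_i$ reaches the beginning of plateau $i$ with energy exactly $W_i$, and has return time $R^*(E_i)$. Suppose that this holds for $i$. By concavity of $\en\mapsto\sqrt{\en^2-W^2}$ and Gronwall's lemma along the trajectory $E_i$, a trajectory $E>E_i$ enters plateau $i$ with
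\begin{equation}\label{eq:gap}
\en-W_i\ge(E-E_i)e^{-\sigma\bar R}.
\end{equation}
Reflect the trajectory $E_{i+1}$ at the end of this plateau. Its return time is a continuous function of $l_i$ with values in $[0,\infty]$, and it is at least $2l_i$. For $l_i=0$ it is at most $R^*(E_i)$, by comparison. So we can choose $l_i$ to make it equal to $R^*(E_{i+1})$. We then let $W_{i+1}$ be the energy of this trajectory at the reflection. Note that $\sum l_i\le\bar R$.

For $E\in(E_j,E_{j+1}]$, monotonicity gives
\begin{equation}\label{eq:err}
0\le R(E)-R^*(E_{j+1})\le R_j(E)+\sum_{i<j}\big(R_i(E_j)-R_i(E_{j+1})\big).
\end{equation}
All but $O(\delta^{-3/4})$ plateaus have $l_j\le\delta^{3/4}$. Take such a $j$ and $E\ge E_j+\delta^{5/4}$. By \eqref{eq:gap}, the momentum $\sqrt{\en^2-W_j^2}$ is at least $\delta^{5/8}/C$ on entry. It drops by at most $2\sigma E_{\max}l_j$ on the plateau, so $R_j(E)\le C\delta^{1/8}$. Thus the first term on the right of \eqref{eq:err} tends to $0$ in measure. The integral of the second term over $[E_0,E_{\max}]$ telescopes, and it is at most
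\[\delta\sum_iR_i(E_{i+1})\le C\delta^{1/8}+C\bar R\,\delta^{1/4}.\]
Hence $R\to R^*$ in measure on $[E_0,E_{\max}]$ as $\delta\to0$.

\emph{Step 3. Smoothing.} Replace each jump of $W$ by a fixed smooth increasing profile, compressed to width $\eps$. Treat the wall as a jump to a height above $E_{\max}$, continued by a multiple of $W_\circ$. A trajectory whose energy differs from the plateau heights crosses such a layer, or is reflected, in time $O(\eps)$. So the return times converge as $\eps\to0$, for every $E\in(E_0,E_{\max})$ off the grid with $R(E)<\infty$.

At $z=0$ we use a layer of width $\eps$ in which $W=W_\circ$ near $0$, and $W/W_\circ$ is non-decreasing as long as $W\le E_0-\eps$. A trajectory with $E<E_0-\eps$ stays in $z\le\bar z=\min(\eps,E^{1/\alpha})$, and along it $W'/W\ge\alpha/\bar z$. By \eqref{eq:ode}, it spends a time $O(\bar z)$ with $|\omega|\le1$ and a time $O(\bar z)$ with $|\omega|>1$. Thus
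\begin{equation}\label{eq:small}
R(E)\le C\min(\eps,E^{1/\alpha}),\qquad E<E_0-\eps .
\end{equation}
Since $\alpha<1$, the $\nu$-integral of this bound tends to $0$.

\emph{Step 4. Admissibility.} Finite return times depend continuously on small smooth perturbations of $h$. Perturbations supported away from $r=0$ affect only a set of energies of finite $\nu$-measure. So we may tilt the plateaus to get $W'>0$. Next, choose $r_0$ with $h=1$ for $r\le2r_0$, and let $\vartheta(r)=e^{-1/(r-r_0)}\mathbf 1_{\{r>r_0\}}$. Replace $\log h$ by $\vartheta\cdot(G*(\vartheta^{-1}\log h))$, where $G$ is a narrow Gaussian kernel. In the self-similar case do this to $h_0$. The inequality $W'>0$ is preserved.

Every trajectory now returns. Indeed $\en$ does not increase, so $z$ stays bounded and $W'/W$ stays bounded below. Then \eqref{eq:ode} drives $\omega$ below a negative constant. For fixed $t$, the energies of the trajectories that leave the unmodulated region form a half-line, and these trajectories cross its boundary transversally. Near the boundary we take the space variable as independent variable, which makes the equations analytic in the unknowns. Beyond it they are analytic. So $\tau(t,\cdot)$ is analytic on the half-line. It is unbounded, hence its derivative has only isolated zeros. Thus $h$ is admissible, and the density of the $\phi_h$ is proved.

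Convergence of exponents implies convergence of subordinators, which gives (i). For (ii), let $\mathcal T$ be the Lamperti subordinator. Then
\[\zeta^h_t=a^\alpha\int_0^\infty e^{\alpha\mathcal T_s}\,\mathbf 1_{\{ae^{\mathcal T_s}\le a+t\}}\,ds .\]
As $\phi_h\to\phi$, this converges to the same functional of the strictly increasing subordinator with exponent $\phi$. Since this subordinator is non-arithmetic and has finite mean, the self-similar process issued from $a$ converges, as $a\to0$, to the process issued from $0$ in the sense of finite-dimensional distributions \cite[Theorem 1]{BC}. By monotonicity the inverses converge, and (ii) follows.

\emph{Step 5. Proof of (iii).} Let $\chi$ be the right-inverse of $\zeta$. For $n\ge1$, choose random times $0=u_0<u_1<\dots<u_{n^2}$ with finitely many possible values, such that $\max_{i\ge1}|u_i-\chi_{i/n}|\le1/n$ with probability at least $1-1/n$. After a small perturbation, the value of $u_i$ determines $i$ and $u_0,\dots,u_{i-1}$. Then $(u_i)$ is a Markov chain on a finite tree whose nodes are distinct real numbers. If we run it at rate $n$, its inverse converges to $\zeta$ as $n\to\infty$. So it suffices to approximate this chain up to its last jump.

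Let $E_0=2A/n$. For a node $u$ with children $u^1<\dots<u^k$, choose $E_0<E_1<\dots<E_k=\infty$ so that $\nu(E_{i-1},E_i)$ is the rate of the jump from $u$ to $u^i$. On a large rectangle of the $(t,r)$-plane let $V=\eps$, except for the following barriers of width $O(\eps)$. A static barrier of height $E_0$ stands at $r=0$, with its rising side as in Step 3. For each $u$ and $i$, a barrier of height $E_i$ stands at $r=(u^i-u)/2$, its height being finite but large when $i=k$. It is raised only during a short fixed interval around $t=(u^i+u)/2$. Outside a larger rectangle we take $h=1$.

Consider a trajectory that leaves near time $u$ with energy in $(E_{i-1},E_i)$. It follows the line $t-r=u$ up to $o(1)$, and is reflected by the $i$-th barrier of $u$. It then follows the line $t+r=u^i$, which meets no other temporary barrier because $u^i$ has a single parent. Along this trajectory $\partial_tV=0$, so energy is conserved and it crosses the static barrier again. It returns at time $u^i+o(1)$. Energies below $E_0$ are negligible by \eqref{eq:small}. So $\chi^h$ follows the chain with high probability.

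Finally, apply the Gaussian smoothing of Step 4 in both variables. Then $\log h$ and its derivatives decay rapidly, so the energy and $r$ stay bounded along each trajectory. For large $t$ the force $-V\partial_rV/\sqrt{p^2+V^2}$ is bounded above by a negative constant as long as $r\ge r_0$. So every trajectory returns, and admissibility follows as in Step 4.
\end{proof}

\section{Scaling limits and Cauchy problems}\label{sec:limit}
For a modulation $h$ and large $T$, let $g^T_t$ be the metric that equals $g$ outside the horns and is given in the horns by
\[dr^2+A_j^2r^{-2\alpha}h(t/T,r/T)^2dx^2 .\]
A \emph{ray} is a trajectory $\gamma$ of the Hamiltonian $H^T(t,z,p)=|p|_{g^T_t}$. For static $h$, rays are unit speed geodesics. We start the ray at time $0$, with position and direction drawn from a fixed absolutely continuous law on $T^1M$. Its displacement is $Q^{h,T}_t=q(\gamma(t))-q(\gamma(0))$. Let $X$ be the process of Proposition \ref{prop:flow}, and let $\mathbf L$ be its generator.

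\begin{theorem}\label{thm}
Let Assumptions \ref{as:g} and \ref{as:q} hold.
\begin{enumerate}[(i)]
\item For every admissible $h$, as $T\to\infty$,
\[\big(T^{-\alpha/\beta}Q^{h,T}_{Tt}\big)_{t\ge0}\Longrightarrow\big(X_{\zeta^h_t}\big)_{t\ge0},\]
with $X$ and $\zeta^h$ independent. In particular, for the geodesic flow of $g$ and any Schwartz function $f$, the averages $\E[f(x+T^{-\alpha/\beta}Q_{Tt})]$ converge to the solution of $\mathfrak c\,\partial_t^\alpha u=\mathbf Lu$, $u(0,\cdot)=f$.
\item Let $\phi$ be a Bernstein function with $\phi(0)=0$, $\phi'(0^+)<\infty$ and $\phi(\infty)=\infty$, and let $\zeta$ be the time change of the self-similar Cauchy problem \eqref{eq:ss}. There are self-similar modulations $h_n$ and scales $T_n\to\infty$ such that
\[\big(T_n^{-\alpha/\beta}Q^{h_n,T_n}_{T_nt}\big)_{t\ge0}\Longrightarrow(X_{\zeta_t})_{t\ge0},\]
with $X$ and $\zeta$ independent.
\item The same holds with static $h_n$ when $\zeta$ is the inverse of any strictly increasing subordinator. It holds with general $h_n$ when $\zeta$ is any continuous, non-decreasing, unbounded process issued from $0$.
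\end{enumerate}
The convergence is that of finite-dimensional distributions. When $\beta=2$ it also holds in law for the locally uniform topology.
\end{theorem}

\begin{remark}
In \cite[Theorem 4.1]{PS}, equation \eqref{eq:ss} is established under a further condition on $\phi$. For Schwartz data this condition is not needed. By \cite[Proposition 2.1]{PS}, the Fourier transform of \eqref{eq:u} is $\hat f(k)\,\mathcal E(-\Psi(k)t^\alpha)$, where $\mathcal E$ is the generalized Mittag-Leffler function
\[\mathcal E(z)=1+\frac1{\alpha\phi'(0^+)}\sum_{n\ge1}\frac{z^n}{n\,\phi(\alpha)\cdots\phi(\alpha(n-1))}.\]
The operator in \eqref{eq:ss} sends $t^\alpha$ to $\alpha\phi'(0^+)$, and $t^{\alpha n}$ to $\frac n{n-1}\phi(\alpha(n-1))t^{\alpha(n-1)}$ for $n\ge2$. So \eqref{eq:ss} can be checked term by term.
\end{remark}

\begin{proof}
Fix $0<E_*<r_0^\alpha$, and call a horn step \emph{deep} if $E^T_n>E_*$. For large $T$, a ray follows a geodesic of $g$ between deep steps. We show that each deep step erases the past, apart from the time elapsed.

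A \emph{front} is a smooth one-parameter family of rays issued from a single point at time $0$. Since $H^T$ is homogeneous of degree one in $p$, the form $p\cdot dz-H^Tdt$ vanishes on the surface swept by a front. So the time and the angle at which its rays cross the boundary of a horn satisfy
\begin{equation}\label{eq:leg}
dt=c\,dx .
\end{equation}
Consider fronts $\mathcal W_T$, parametrized by $[0,1]$ and carrying probability densities $1+o(1)$. We call them \emph{regular} if the following hold for some $t_*\ge0$, up to deck transformations.
\begin{itemize}
\item At times $Tt_*+o(T)$, the rays lie in a fixed compact set.
\item The $g$-geodesics tangent to them at these times form curves in $\G$ that converge in $C^1$.
\item The Jacobi field $Y$ tangent to the limit curve satisfies $Y\dot Y>0$ from then on.
\end{itemize}
Conditioning on the starting point and approximating the law of the direction by step functions, we may assume that the initial law is that of a regular front with $t_*=0$.

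\emph{Step 1. Up to the first deep step.} Let $\mathcal W_T$ be regular. The limit curve is transverse to $\ell^+$, so $\gamma^+$ is a $C^1$ coordinate on it. Up to a set of arbitrarily small probability, we can cut the fronts into finitely many pieces of the following kind. All the geodesics of a piece share a future turning edge $e_0$, and $\gamma^+$ ranges over the whole second side of the corresponding rectangle. On each piece, the law of $\gamma^+$ has a density with respect to its law under $\Prob$ on that rectangle. This density converges uniformly to a continuous positive function.

The future letters depend only on $\gamma^+$, and they determine the elapsed time up to $O(1)$. So Proposition \ref{prop:flow}(iii) applies. Let $n_*$ be the first deep step, and let $s_*$ be the time of the first atom of $\Xi$ above $E_*$. Then $n_*/N$, the energy $E^T_{n_*}$ and the processes $(X^T,S^T)$ before this step converge jointly. Their limits are $s_*$, the energy of that atom, and $(X,S)$ on $[0,s_*)$.

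\emph{Step 2. Entering the horn.} Condition on $n_*=n$ and on the word $w=w_0\cdots w_{n-1}$, and move $e_n$ to a fixed representative of its orbit. The conditional density of $\eta=\gamma^+$ is proportional to $\int_{I_w}\Lambda(\xi,\eta)d\xi$, multiplied by the density of Step 1. It is carried by an interval which shrinks to $\p_n$ as $T\to\infty$. By uniform continuity, it is constant up to a factor $1+o(1)$.

Use the coordinates $(x,c)$ at the entrance of the horoball. On $c=0$ the line $\ell^+$ is spanned by $\partial_x$, so $\partial_x\eta=0$ and $\partial_c\eta\ne0$ there. The inequality $Y\dot Y>0$ is preserved along geodesics of $g$, so the front is uniformly transverse to $\ell^+$. It is therefore a graph $x=x(c)$ of bounded slope, along which $d\eta/dc$ is constant up to a factor $1+o(1)$. Hence the conditional law of $E=A_j/(T^\alpha|c|)$ has density $(1+o(1))E_*E^{-2}$ on a half-line whose endpoint tends to $E_*$.

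By \eqref{eq:leg}, the entrance time divided by $T$ has derivative $o(1)$ in $E$, locally uniformly. By tightness and passage to subsequences, we may assume that it converges to some $t>0$.

\emph{Step 3. Leaving the horn.} In the horn $p_x$ is conserved. Rescale time and $r$ by $T$, and $p_r$ by $|p_x|T^\alpha/A_j$. The radial motion becomes that of Section \ref{sec:clock}, with initial energy $E$. Let $E'(t,E)>0$ be the energy on return, and put
\[\Theta(t,E)=\int_t^{t+\tau(t,E)}\frac{V^2}{\sqrt{p^2+V^2}}\,dt' .\]
This is minus the action of the trajectory, so the first variation formula gives $\partial_E\Theta=E'\,\partial_E\tau$. The ray winds by $\pm T^{1+\alpha}\Theta/A_j$. The true horn does not extend to $r=0$, but the corrections to the time and to the winding are smooth functions of the Clairaut constants, with bounded derivatives. So the angle $x'$ and the Clairaut constant $c'$ at the exit satisfy, locally uniformly in $E$,
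\[\frac{dx'}{dE}=\pm\frac{T^{1+\alpha}}{A_j}\big(E'\,\partial_E\tau(t,E)+o(1)\big),\qquad|c'|+\Big|\frac{dc'}{dE}\Big|=O(T^{-\alpha}).\]

By admissibility, all but an arbitrarily small part of the mass is carried by finitely many compact intervals on which $\partial_E\tau(t,\cdot)\ne0$. Cut these intervals at the integer values of $x'$, and discard the incomplete pieces. On each remaining piece, $E$ varies by $O(T^{-1-\alpha})$, the density of $x'$ is $1+o(1)$, and the exit time is $T(t+\tau(t,E))+o(T)$. Parametrized by $x'$, the pieces converge in $C^1$ to the family of radial geodesics leaving the horn. For this family $Y=|\partial_x|$ is increasing. Thus the pieces are again regular fronts.

\emph{Step 4. Iteration.} Steps 1--3 hold for every regular sequence, hence uniformly over the pieces just constructed. A piece determines the preceding letters, and it determines $E$ up to $o(1)$. By induction, any fixed number of successive cycles converge to independent copies of the limit in Step 1. The deep step which ends a cycle moves the rescaled time from $t$ to $t+\tau(t,E)+o(1)$. It moves $q$ by $O(1)$, because $v_j=0$.

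Now let $X^T_s$ and $\chi^T_s$ be the rescaled sum of the $\kappa_n$ and the rescaled time after $\lceil Ns\rceil$ steps of the ray. Concatenating the limit cycles reconstructs the independent pair $(X,\Xi)$ and the solution of \eqref{eq:clock}. Only finitely many cycles occur in a bounded interval. So $X^T\to X$ in the Skorokhod topology and, jointly, $\chi^T\to\chi^h$ at its continuity points. Let $N\zeta^T_t$ be the number of steps completed by time $Tt$. Since $\chi^h$ is strictly increasing, $\zeta^T\to\zeta^h$ locally uniformly. By \eqref{eq:step},
\begin{equation}\label{eq:comp}
\big|T^{-\alpha/\beta}Q^{h,T}_{Tt}-X^T_{\zeta^T_t}\big|\le\big|X^T_{\zeta^T_t+1/N}-X^T_{\zeta^T_t}\big|+o(1),
\end{equation}
where the error tends to $0$ in probability, locally uniformly in $t$. For fixed $t$, independence implies that $X$ is almost surely continuous at $\zeta^h_t$. When $\beta=2$ it is continuous everywhere. This proves the convergence in (i). The equation for $h=1$ follows from Example \ref{ex:stable} and \eqref{eq:u}.

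For (ii) and (iii), use Proposition \ref{prop:clock} to choose $h_n$ with $\zeta^{h_n}\to\zeta$. Convergence in law of the pair $(X^T,\zeta^T)$ is metrizable. So we can choose $T_n$ such that this pair converges to the independent pair $(X,\zeta)$, while the error in \eqref{eq:comp} tends to $0$. The conclusion follows as in (i).
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{A particle on a doubly periodic surface in $\R^3$}
Let $\wp$ be the Weierstrass function of the square lattice. Consider the graph of $\log|\wp|$ over the plane with the zeros and poles removed. The Hessian determinant is $-|(\wp'/\wp)'|^2$, so $K\le0$, with finitely many zeros in each cell.

At distance $\varrho$ from a pole or a zero, the function is $\mp2\log\varrho$ plus a constant and a smooth term $O(\varrho^2)$. Cutting off this term in a small disc changes the Hessian by $O(1)$, and so keeps $K<0$. Each end is then a surface of revolution whose radius is a strictly convex, decreasing function of arclength. We continue this function convexly so that it is proportional to $r^{-\alpha}$ for large $r$.

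The result is a smooth periodic surface with one horn pointing up and one pointing down in each cell. Assumptions \ref{as:g} and \ref{as:q} hold for its quotient by the lattice, with $q$ the horizontal position and $\beta=2$. The fourfold symmetry makes $\Sigma$ scalar. By Theorem \ref{thm}, the horizontal position of a free particle on this surface obeys, in the scaling limit,
\[\partial_t^\alpha u=D\,\Delta u\quad\text{on }\R^2,\qquad D>0 .\]

\subsection{Zaslavsky's equation on a sphere with three punctures}
Let $\frac\alpha{1+\alpha}<\beta<2$, and start from the hyperbolic sphere with three cusps. In each cusp, continue the conformal factor $1/y$ as a decreasing, strictly log-convex function which eventually equals $\lambda_jy^{-\beta_j}$. Take $\beta_0=\frac\alpha{1+\alpha}$ and $\beta_1=\beta_2=\beta$. Let $q$ be a primitive of a closed one-form equal to $0$, $dx$ and $-dx$ in the three ends, so that $Q$ is a winding number. For this fixed geodesic flow the limit equation is
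\[\partial_t^\alpha u=-\frac{C_\beta(\lambda_1+\lambda_2)}{\mathfrak c}\,(-\partial_x^2)^{\beta/2}u .\]

\subsection{Horns evolving self-similarly}
On either surface, give the horns the metric $dr^2+A_j^2r^{-2\alpha}h_0(r/t)^2dx^2$ for large $t$, where $h_0$ defines an admissible self-similar modulation. This system does not depend on $T$. Theorem \ref{thm}(i) describes a ray emitted at time $aT$: its clock is the self-similar Markov process associated to $\phi_h$ and issued from $a$. By the proof of Proposition \ref{prop:clock}, the exponents $\phi_h$ are dense among the Bernstein functions vanishing at $0$. The kernel of \eqref{eq:ss} thus has a mechanical meaning. It is $m(r)=\nu\{E;\ e^{-R(E)}<r\}$, the rescaled Liouville flux of the rays whose excursion multiplies the current time by more than $1/r$.

\end{document}
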